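\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Ws}{\mathsf{W}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\KP}{\mathcal{K}(X,\mathcal{P})}
\newcommand{\eb}{\mathbf{e}}
\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\APer}{AP}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\LUC}{LUC}
\DeclareMathOperator{\UQC}{UQC}
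\DeclareMathOperator{\PQC}{PQC}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\err}{err}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{frontmatter}

\title{Finite sections of convolution type operators: almost periodic coefficients and exact stability constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic norms of the inverses of finite sections are determined for an algebra of convolution type operators on $L^p(\Rb)$, $1<p<\infty$. Almost periodic coefficients, piecewise quasicontinuous Fourier multipliers and the flip may occur together. The limit is expressed through three explicit operators, one of which acts on functions on the product of the real line and its Bohr compactification. This extends the stability theorem of Mascarenhas, Santos and Seidel to larger classes of both coefficients and multipliers, and sharpens it to an equality. Their formulas for approximation numbers and indices are extended as well. For $p\geq3$ and $p\leq 3/2$ we deduce that the classical limit formula for stable truncations of Wiener-Hopf operators remains true when the symbol has jumps.
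\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $X=L^p(\Rb)$ with $1<p<\infty$, and let $A$ belong to the algebra $\Lc(X)$ of bounded linear operators on $X$. The finite section method replaces the equation $Au=v$ by the truncated equations
\[P_nAP_nu_n=P_nv,\qquad P_n:=\chi_{[-n,n]}I.\]
Put $Q_n:=I-P_n$, and write $\|B^{-1}\|=\infty$ if $B$ is not invertible. The method converges for every $v$ exactly when $A$ is invertible and the sequence $A_n=P_nAP_n+Q_n$ is \emph{stable}, that is, $\limsup\|A_n^{-1}\|<\infty$. This upper limit also governs the error estimates. One therefore wants to know whether it is finite, and what its value is.

For operators composed of multiplications $aI$ and Fourier convolutions $W^0(b)$, Mascarenhas, Santos and Seidel \cite{MSS} answered the first question: a sequence is stable if and only if certain homomorphic images of it, its \emph{snapshots}, are invertible. Their multipliers $b$ may combine jumps, slow oscillation and uniformly continuous behavior. Their coefficients $a$, however, must vary slowly at infinity. An operator as simple as $2I+\cos(x)S$, with $S$ the Cauchy singular integral operator, is not covered. The reason is that the snapshots which detect the jumps of $b$ are strong limits of dilated operators, and multiplication by $\cos(nx)$ has no strongly convergent subsequence. As to the second question, the answers known to us require either $p=2$ or band-dominated operators, and the latter excludes jumps.

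We treat both questions at once. The snapshots $\Ws^c$ and $\Ws^e$ below describe the center and the pair of endpoints of $[-n,n]$, as in \cite{MSS}. The dilation snapshots are replaced by a single operator $\Hs$ on $L^p(\Rb\times\Omega)$, where $\Omega$ is the Bohr compactification of $\Rb$. All three are listed in Proposition \ref{PSnap}. They depend on a free ultrafilter $\Uc$ on $\Nb$, which plays the role of a subsequence.

\begin{thm}\label{TMain}
Let $\Ab=\{A_n\}$ be a sequence of finite section type in the algebra $\Ec$ of Section \ref{SSnap}. For every free ultrafilter $\Uc$,
\begin{align*}
\lim_\Uc\|A_n^{-1}\|&=\max\left\{\|\Ws^c(\Ab)^{-1}\|,\ \|\Ws^e(\Ab)^{-1}\|,\ \|\Hs(\Ab)^{-1}\|\right\},\\
\lim_\Uc\|A_n\|&=\max\left\{\|\Ws^c(\Ab)\|,\ \|\Ws^e(\Ab)\|,\ \|\Hs(\Ab)\|\right\}.
\end{align*}
In particular, $\Ab$ is stable if and only if these three snapshots are invertible for every $\Uc$.
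\end{thm}

The algebra $\Ec$ contains all the algebras of convolution type sequences in \cite{MSS}, including the one with the flip. It also admits all almost periodic and semi-almost periodic coefficients, and piecewise quasicontinuous multipliers. For $p\neq2$ the norm formula gives new information already in the class of \cite{MSS}. Indeed, Remark \ref{RSharp} shows that the norms of the snapshots used there, and of their inverses, give no upper bound for $\limsup\|A_n^{-1}\|$.

Section \ref{SBasic} introduces the function classes, reviews earlier work and proves an estimate for the long range part of a convolution. Section \ref{SFrame} contains the proof of Theorem \ref{TMain}, a second version with approximation numbers and indices (Theorem \ref{TFred}), and two applications. The last section compares the results with previous ones.

\section{Basic concepts}\label{SBasic}

\subsection{Function and multiplier algebras}

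We use the conventions of \cite{MSS}. The Fourier transform is $\hat u(\xi)=\int u(x)e^{i\xi x}dx$, and $W^0(b)$ multiplies $\hat u$ by $b$. The algebra of Fourier multipliers on $L^p(\Rb)$ is $M^p$, and $S=W^0(-\sgn)$. Let $\chi_\pm$ be the characteristic functions of the half-axes $\Rb_\pm$, and set
\[(V_su)(x)=u(x-s),\quad (Z_nu)(x)=n^{-1/p}u(x/n),\quad (Ju)(x)=u(-x).\]
With $e_t(x):=e^{-itx}$ we have
\begin{equation}\label{EDil}
W^0(b)\,e_tZ_n=e_tZ_n\,W^0(b(t+\cdot/n)).
\end{equation}
The set $\KP$ consists of the operators $K$ with $\|KQ_n\|+\|Q_nK\|\to0$. It contains the compact operators and the multiplications by functions in $L_0^\infty$, the bounded functions vanishing at infinity.

Square brackets denote generated closed subalgebras of $L^\infty(\Rb)$. As usual, $\PC$, $\BUC$ and $\APer$ are the piecewise continuous, the bounded uniformly continuous and the almost periodic functions. For $\lambda\in\Rb$, a bounded function is in $\SO^\lambda$ if it is continuous on $(\Rb\cup\{\infty\})\setminus\{\lambda\}$ and, for each $r\in(0,1)$, its oscillation on $\{t:rx\leq|t-\lambda|\leq x\}$ tends to $0$ as $x\to0$. For $\SO^\infty$ one uses $\{t:rx\leq|t|\leq x\}$ and $x\to\infty$. Together these classes generate $\SO$. We need two further classes.
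\begin{itemize}
\item $\LUC$ consists of the bounded functions $a$ for which both functions $s\mapsto a(\pm e^s)$ are uniformly continuous on $\Rb$. It contains $\chi_\pm$, $\SO^\infty$ and $|x|^{i}$. Hence $[\PC,\SO,L_0^\infty]\subset[\LUC,L^\infty_0]$.
\item $\UQC$ consists of the bounded functions of vanishing mean oscillation in the sense of Sarason \cite{Sarason}. This means that $\sup_{|I|\leq\delta}|I|^{-1}\int_I|q-q_I|\to0$ as $\delta\to0$, where $q_I$ is the mean of $q$ over the interval $I$.
\end{itemize}
Put $\PQC:=[\PC,\UQC]$. The finite sums $\sum_j q_j\chi_{I_j}$, where $q_j\in\UQC$ and the intervals $I_j$ partition $\Rb$, are dense in $\PQC$.

Clearly $\SO^\infty\subset\BUC\subset\UQC$. Also $\SO^\lambda\subset\UQC$ for $\lambda\in\Rb$. Indeed, if $x=\sup_{t\in I}|t-\lambda|$, then the part of $I$ where $|t-\lambda|<rx$ has relative measure at most $2r/(1-r)$.

For $p\neq2$ let $M^{<p>}$ be the set of functions that lie in $M^r$ for all $r$ near $p$, and let $M^{<2>}=L^\infty(\Rb)$. For a function algebra $\mathcal B$, the closure of $\mathcal B\cap M^{<p>}$ in $M^p$ is denoted by $\mathcal B_p$. Thus
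\[[\PC,\SO,\BUC]_p\subset\PQC_p.\]
We call $b\in\PQC\cap M^{<p>}$ \emph{tame}. For tame $b$ there are $p_1\in(1,\infty)$ and $\vartheta\in(0,1)$ with $b\in M^{<p_1>}$ and $1/p=\vartheta/2+(1-\vartheta)/p_1$. As in \cite{MSS}, we pass from $L^2$ to $L^p$ by the Riesz-Thorin inequality
\begin{equation}\label{ERT}
\|T\|_{p}\leq\|T\|_2^{\vartheta}\,\|T\|_{p_1}^{1-\vartheta}.
\end{equation}

From now on a free ultrafilter $\Uc$ on $\Nb$ is fixed. For $a\in\LUC$, $b\in L^\infty(\Rb)$ and $t\in\Rb$ define
\[a_\Uc(y):=\lim_\Uc a(ny),\qquad b_\pm(t):=\lim_\Uc\ n\int_0^{1/n}b(t\pm\xi)\,d\xi.\]
By equicontinuity, the first limit is uniform on compact subsets of $\Rb\setminus\{0\}$. At Lebesgue points of $b$ we have $b_\pm(t)=b(t)$.

\begin{lem}\label{LBlow}
For $b\in\PQC_p$ and $t\in\Rb$, the operators $W^0(b(t+\cdot/n))$ converge strongly along $\Uc$ to $W^0(b_-(t)\chi_-+b_+(t)\chi_+)$.
\end{lem}
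\begin{proof}
Consider the bounded functions $b$ for which $b(t+\cdot/n)$ converges along $\Uc$, locally in measure, to a function that is constant on each half-axis. They form a closed algebra which contains $\PC$ and $\UQC$, and the constants are necessarily $b_\pm(t)$. This gives strong convergence on $L^2$. If $b$ is tame, the operators are uniformly bounded on $L^{p_1}$, so H\"older's inequality gives convergence in $L^p$ on $L^2\cap L^{p_1}$. The general case follows by density.
\end{proof}

\subsection{Earlier work on the finite section method}

Stability on $L^p(\Rb)$ for piecewise continuous coefficients and multipliers was characterized by Roch, Santos and Silbermann \cite{RSS}. Slowly oscillating data were added by Karlovich, Mascarenhas and Santos \cite{KMS}. The theory of quasi-banded operators \cite{MSS14} allows almost periodic and more general coefficients, but no jumps of the multipliers at finite points. The paper \cite{MSS}, which is the closest to ours, allows such jumps but not these coefficients. Piecewise quasicontinuous symbols have been treated on $l^2$ by $C^*$-algebra methods; see Ehrhardt and Zhou \cite{EZ} and the references there.

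The limit of $\|A_n^{-1}\|$ for truncated Wiener-Hopf operators was found by B\"ottcher \cite{Bo} for $p=2$, and by B\"ottcher, Grudsky and Silbermann \cite{BGS} for general $p$ and continuous symbols. For band-dominated operators see \cite{SeSi,HLS,LS}.

Several of our tools come from other subjects. The space $L^p(\Rb\times\Omega)$ is suggested by two-scale convergence \cite{Ng,Al}, by the theory of almost periodic operators \cite{Sh} and by de Leeuw's transference of multipliers \cite{dL}. The isometries of Section \ref{SUnf} are a variant of periodic unfolding \cite{CDG}. Unfolding has recently been applied to singular integrals on oscillating graphs in $L^2$ by Colbrook and Sadeghi \cite{CS}. For the use of ultrafilters in limit operator theory see \cite{SW}.

\subsection{Ultrapowers and the Fredholm property}

Let $\Xf$ be the ultrapower of $X$. It consists of the bounded sequences $f=(f_n)$ in $X$ with the norm $\|f\|=\lim_\Uc\|f_n\|$, taken modulo those of norm zero. Since $X$ is superreflexive, the dual of $\Xf$ is the ultrapower of $L^{p'}(\Rb)$, $1/p+1/p'=1$, under the pairing $\lim_\Uc\int f_n\overline{g_n}$; see \cite{He}. A bounded operator sequence $\Ab=\{A_n\}$ acts on $\Xf$ by $\Ab f=(A_nf_n)$. We denote this operator by $\Ab_\Uc$. Its adjoint is induced by $\Ab^*=\{A_n^*\}$.

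For an operator $T$ let $\nu(T)=\inf_{\|u\|=1}\|Tu\|$. Then
\begin{equation}\label{ENu}
\|T^{-1}\|^{-1}=\min\{\nu(T),\nu(T^*)\},\quad \nu(\Ab_\Uc)=\lim_\Uc\nu(A_n),\quad \|\Ab_\Uc\|=\lim_\Uc\|A_n\|.
\end{equation}
Let $\alpha(T)\in\{0,1,\dots,\infty\}$ be $\dim\ker T$ if $T$ has closed range, and $\infty$ otherwise. Put $\beta(T)=\alpha(T^*)$. The number $\alpha$ is additive over finite direct sums and does not increase under restriction to closed invariant subspaces. The approximation numbers of $T\in\Lc(X)$ are
\[s_k^r(T)=\inf\{\|T-B\|:\dim\ker B\geq k\},\qquad s_k^l(T)=s_k^r(T^*).\]

\begin{lem}\label{LUltra}
We have $\lim_\Uc s_k^r(A_n)=0$ if and only if $k\leq\alpha(\Ab_\Uc)$. For constant sequences, $\alpha(\{T\}_\Uc)=\alpha(T)$. If $\Ab_\Uc$ is Fredholm, then $A_n$ is Fredholm with the same index for all $n$ in some set belonging to $\Uc$.
\end{lem}
\begin{proof}
Put $d_k(T)=\inf_{\dim V=k}\|T|_V\|$. Then $d_k(T)=0$ if and only if $k\leq\alpha(T)$ \cite[Section IV.5.2]{Kato}. Every $k$-dimensional subspace is the range of a projection of norm at most $k$, so $d_k\leq s_k^r\leq kd_k$. The $k$-dimensional subspaces of $\Xf$ are exactly the ultraproducts of $k$-dimensional subspaces of $X$, so $d_k(\Ab_\Uc)=\lim_\Uc d_k(A_n)$. This proves the first two claims.

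If $\Ab_\Uc$ has finite defect numbers $\alpha,\beta$, it is the corner of an invertible operator matrix $\Xf\oplus\Cb^\beta\to\Xf\oplus\Cb^\alpha$. The vectors and functionals in this matrix are represented by sequences. By \eqref{ENu}, the resulting matrices $X\oplus\Cb^\beta\to X\oplus\Cb^\alpha$ with corner $A_n$ are invertible for $n$ in a set of $\Uc$. For these $n$ we get $\ind A_n=\alpha-\beta$.
\end{proof}

\subsection{The long range part of a convolution}

Fix an even Schwartz function $\Phi\geq0$ with $\int\Phi=1$ whose Fourier transform is supported in $[-1,1]$. For $R>0$ put
\[b^R(\xi):=\int\Phi(s)\,b(\xi-s/R)\,ds.\]
Then $b^R\in\BUC$ and $\|b^R\|_{M^r}\leq\|b\|_{M^r}$ for all $r$. The convolution kernel of $W^0(b^R)$ is supported in $[-R,R]$. We measure the remainder $b-b^R$ by the seminorms
\[\sigma_R(g):=\sup_{|I|=1/R}\Big(R\int_I|g|^2\Big)^{1/2}.\]
For $R'\leq R$ they satisfy $\sigma_{R'}\leq\sqrt2\,\sigma_R$ and $\sigma_R\leq\sqrt{R/R'}\,\sigma_{R'}$. Moreover,
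\begin{equation}\label{EPP}
\|W^0(g)\chi_{[-R,R]}I\|_{2}\leq2\sigma_R(g).
\end{equation}
To see this, let $h=\hat u$ with $u$ supported in $[-R,R]$, so that $\|h'\|_2\leq R\|h\|_2$. Now sum the inequality $|I|\sup_I|h|^2\leq2\int_I|h|^2+2|I|^2\int_I|h'|^2$ over a partition of $\Rb$ into intervals of length $1/R$.

We shall use \emph{Bochner-Fej\'er kernels}. Given a finite set $D\subset\Rb$ and $\epsilon>0$, such a kernel is a finite sum $\kappa=\sum_tc_te_t\geq0$ with $c_0=1$, $0\leq c_t\leq1$, and $c_t>1-\epsilon$ for $t\in D$.

\begin{lem}\label{LKey}
Let $b\in\PQC$ and $\delta,\epsilon>0$. There are a Bochner-Fej\'er kernel $\kappa$ and a number $\rho\in(0,\delta]$ such that the functions
\[k_n:=\frac{\kappa}{\rho n}\,\chi_{[-\rho n/2,\rho n/2]},\qquad g_n:=(b-b^{\delta n})(1-\hat k_n)\]
satisfy $\|k_n\|_1\to1$ and $\limsup\sigma_n(g_n)\leq\epsilon$.
\end{lem}
\begin{proof}
With $\sinc x=\sin x/x$ we have $\hat k_n(\xi)=\sum_tc_t\sinc(\rho n(\xi-t)/2)$. Hence $\|k_n\|_1=\hat k_n(0)\to1$ for every choice of $\kappa$ and $\rho$. By uniform approximation and scaling we may therefore assume that $b=\sum q_j\chi_{I_j}$ and $\|b\|_\infty\leq1$. Let $D$ be the set of finite endpoints of the $I_j$.

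Let $N>0$. Suppose that $|I|=1/n$ and that $I$ has distance more than $N/n$ from $D$. On the $N/n$-neighborhood $I'$ of $I$, the function $b$ equals one of the $q_j$. So, with $c=b_{I'}$, both $n\int_{I'}|b-c|$ and $n\int_{I'}|b-c|^2$ tend to zero uniformly in $I$. For $\xi\in I$,
\[|b^{\delta n}(\xi)-c|\leq\delta\|\Phi\|_\infty\, n\int_{I'}|b-c|+2\int_{|s|>\delta N}\Phi.\]
Thus we can fix $N$, independently of $\kappa$ and $\rho$, such that $n\int_I|g_n|^2\leq\epsilon^2$ for all these $I$ and all large $n$.

On the remaining intervals, $|\xi-t|\leq(N+1)/n$ for some $t\in D$. There $\hat k_n(\xi)=c_t\sinc(\rho n(\xi-t)/2)+o(1)$ uniformly. Choose $\kappa$ with $c_t>1-\epsilon/4$ on $D$, and choose $\rho$ small. Then $|1-\hat k_n|\leq\epsilon/2$, and so $|g_n|\leq\epsilon$, on these intervals for large $n$.
\end{proof}

Note that $g_n$ is tame if $b$ is, with the same $p_1$, and that $\|g_n\|_{M^r}\leq5\|b\|_{M^r}$ for all $r$ and all large $n$.

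\section{The sequence algebra framework}\label{SFrame}

We realize the snapshots as restrictions of $\Ab_\Uc$ to invariant subspaces. Then we write $\Xf$ as an $l^p$-sum of invariant subspaces and show that each summand is controlled by one snapshot, with no loss in the constants.

\subsection{The algebra and its snapshots}\label{SSnap}

For a subgroup $\Lambda$ of $\Rb$, let $\Ec_\Lambda$ be the closed algebra of bounded operator sequences generated by
\[\{aI\}\ (a\in\LUC),\quad \{e_\lambda I\}\ (\lambda\in\Lambda),\quad \{W^0(b)\}\ (b\in\PQC_p),\]
\[\{K\}\ (K\in\KP),\quad \Pb:=\{P_n\}.\]
Adding the generator $\{J\}$ gives $\Ec^J_\Lambda$. The largest of these algebras is $\Ec:=\Ec_\Rb^J$. Taking adjoints maps each of them to its counterpart for $p'$. A sequence is of \emph{finite section type} if
\[A_n=P_nA_nP_n+\mu Q_n\quad\text{for all $n$ and some }\mu\in\Cb.\]
The algebras $\mathcal A_1\subset\mathcal A$ of \cite{MSS} lie in $\Ec_{\{0\}}$, and the algebra $\mathcal B$ of that paper lies in $\Ec^J_{\{0\}}$.

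The Bohr compactification $\Omega$ is a compact abelian group which contains $\Rb$ densely. Its characters are the extensions of the $e_t$, $t\in\Rb$. We equip it with the Haar probability measure and put $Y:=L^p(\Rb\times\Omega)$. The functions $(u\otimes e_t)(y,\omega)=u(y)e_t(\omega)$ span a dense subspace of $Y$. Give $X^2$ the $l^p$-norm, and define maps from $X$, $X^2$ and $Y$ into $\Xf$ by
\[\iota^cu=(u),\qquad \iota^e(u,v)=(V_nu+V_{-n}v),\qquad \iota(u\otimes e_t)=(e_tZ_nu).\]

All three are isometries. For $\iota$, let $F=\sum u_t\otimes e_t$ be a finite sum with $u_t\in C_c(\Rb)$. Then $\|\iota F\|^p=\lim_\Uc\int|F(y,ny)|^pdy$. The function $|F|^p$ is a uniform limit of finite sums of the same kind with supports in a fixed compact set. So the limit equals $\|F\|^p$ by the Riemann-Lebesgue lemma. Likewise, these maps and their counterparts for $p'$ preserve the dual pairings.

\begin{prop}\label{PSnap}
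There are contractive homomorphisms $\Ws^c$, $\Ws^e$, $\Hs$ from $\Ec$ into $\Lc(X)$, $\Lc(X^2)$, $\Lc(Y)$ such that
\[\Ab\iota^c=\iota^c\Ws^c(\Ab),\qquad\Ab\iota^e=\iota^e\Ws^e(\Ab),\qquad\Ab\iota=\iota\Hs(\Ab).\]
They commute with taking adjoints. With $z_\lambda:=\lim_\Uc e_\lambda(n)$, their values on the generators are
\[\begin{array}{c|c|c|c}
\Ab&\Ws^c(\Ab)&\Ws^e(\Ab)&\Hs(\Ab)(u\otimes e_t)\\ \hline
\{aI\}&aI&\diag(a_\Uc(1),a_\Uc(-1))&a_\Uc u\otimes e_t\\
\{e_\lambda I\}&e_\lambda I&\diag(z_\lambda e_\lambda,\overline{z_\lambda}e_\lambda)&u\otimes e_{t+\lambda}\\
\{W^0(b)\}&W^0(b)&\diag(W^0(b),W^0(b))&W^0(b_-(t)\chi_-+b_+(t)\chi_+)u\otimes e_t\\
\{K\}&K&0&0\\
\Pb&I&\diag(\chi_-,\chi_+)&P_1u\otimes e_t\\
\{J\}&J&\left(\begin{smallmatrix}0&J\\J&0\end{smallmatrix}\right)&Ju\otimes e_{-t}
\end{array}\]
\end{prop}
\begin{proof}
The last entry for $W^0(b)$ follows from \eqref{EDil} and Lemma \ref{LBlow}. The other entries are immediate from the definitions. So the closed ranges of the three isometries are invariant under the generators, hence under $\Ec$, and the snapshots are defined by restriction. The claim on adjoints holds because the pairings are preserved.
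\end{proof}

For a single multiplier $c$ we abbreviate $\Hs(c):=\Hs\{W^0(c)\}$. In an expression such as $\Hs(g_n)$, the index $n$ is fixed and $\Hs$ is applied to a constant sequence.

\subsection{Decomposition of the ultrapower}

For a Borel set $\Delta\subset\Rb$ put $\Pb_\Delta:=\{\chi_{n\Delta}I\}$. If $\Delta'\subset\Delta$, then
\[\|\Pb_\Delta f-\Pb_{\Delta'}f\|^p=\|\Pb_\Delta f\|^p-\|\Pb_{\Delta'}f\|^p.\]
Therefore the strong limits
\[\Pi_s:=\lim_{\epsilon\to0}\Pb_{[s-\epsilon,s+\epsilon]}\quad(s=0,\pm1),\qquad\Pi_\infty:=\lim_{C\to\infty}\Pb_{\Rb\setminus[-C,C]}\]
exist on $\Xf$. Denote their ranges by $\Xf_s$ and $\Xf_\infty$, and put $\Xf^c=\Xf_0$ and $\Xf^e=\Xf_1\oplus\Xf_{-1}$. Let $\Xf^m$ be the closure of the union of the spaces $\Pb_\Delta\Xf$ with $\Delta\subset\Rb\setminus\{0,\pm1\}$ compact. Then
\begin{equation}\label{ESum}
\Xf=\Xf^c\oplus\Xf^e\oplus\Xf^m\oplus\Xf_\infty
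\end{equation}
is an isometric $l^p$-sum. The first three summands contain $\iota^cX$, $\iota^eX^2$ and $\iota Y$, respectively.

Put $Y'=L^{p'}(\Rb\times\Omega)$, and let $\Nf$ be the space of all $r\in\ker\Pi_\infty$ that annihilate $\iota Y'$. The latter condition says that $Z_n^{-1}e_{-t}r_n\to0$ weakly along $\Uc$ for every $t$. The space $\Nf$ contains $\Xf^c$ and $\Xf^e$, and it is invariant under all $\Pb_\Delta$ and $\{e_tI\}$. Every $f\in\Xf$ defines a functional on $\iota Y'$, which is represented by an element of $Y$. Hence
\begin{equation}\label{ESum2}
\Xf^m=\iota Y\oplus\Nf^m,\qquad\Nf^m:=\Nf\cap\Xf^m.
\end{equation}
This sum is topological, but it need not be an $l^p$-sum.

\begin{lem}\label{LLocal}
Let $r\in\Nf$.
\begin{itemize}
\item[(a)] If $0<\lim_\Uc L_n/n<\infty$ and $t\in\Rb$, then $\lim_\Uc\|L_n^{-1}(e_t\chi_{[-L_n/2,L_n/2]})*r_n\|=0$.
\item[(b)] If $b\in\PQC_p$ and $\delta>0$, then $\lim_\Uc\|W^0(b-b^{\delta n})r_n\|=0$.
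\end{itemize}
\end{lem}
\begin{proof}
By density we may assume that $r_n$ is supported in $[-Cn,Cn]$.

(a) Replacing $r$ by $e_{-t}r$, we may take $t=0$. After dilation, the norm in question is $\|h_n*Z_n^{-1}r_n\|$, where $h_n$ converges along $\Uc$ in $L^1$ to some $h$. Convolution with $h$ is compact from $L^p[-C,C]$ to $X$, and $Z_n^{-1}r_n\to0$ weakly.

(b) We may assume that $b$ is tame. With the functions of Lemma \ref{LKey},
\[W^0(b-b^{\delta n})r_n=W^0(b-b^{\delta n})(k_n*r_n)+W^0(g_n)\chi_{[-Cn,Cn]}r_n.\]
The first term tends to zero by (a). By \eqref{ERT} and \eqref{EPP}, the second has norm at most $(2\sigma_{Cn}(g_n))^\vartheta(5\|b\|_{M^{p_1}})^{1-\vartheta}\|r_n\|$. Its limit is $O(\epsilon^\vartheta)$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{prop}\label{PLocal}
Let $\Ab\in\Ec$. The spaces $\Nf$, $\Xf^c$, $\Xf^e$, $\Xf^m$, $\Pb\Nf^m$ and $(I-\Pb)\Nf^m$ are invariant under $\Ab$. Moreover:
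\begin{itemize}
\item[(a)] On $\Xf^c$ and on $\Pb\Nf^m$, the sequence $\Ab$ acts as the constant sequence $\{\Ws^c(\Ab)\}$.
\item[(b)] The map $\Psi f=(\{V_{-n}\}\Pi_1f,\{V_n\}\Pi_{-1}f)$ is an isometry of $\Xf^e$ into the ultrapower of $X^2$, and $\Psi\Ab=\{\Ws^e(\Ab)\}\Psi$ on $\Xf^e$.
\end{itemize}
\end{prop}
\begin{proof}
It suffices to consider the generators. The annihilator of $\iota Y'$ is invariant by Proposition \ref{PSnap} for $p'$. Multiplications and $\Pb$ commute with every $\Pb_\Delta$. Further, $\{J\}\Pb_\Delta=\Pb_{-\Delta}\{J\}$ and $\{K\}=\Pi_0\{K\}\Pi_0$ on $\Xf$. If $r=\Pb_\Delta r\in\Nf$, then Lemma \ref{LLocal}(b) shows that $\{W^0(b)\}r$ lies in the range of $\Pb_{\Delta+[-\delta,\delta]}$ for every $\delta>0$. Together with \eqref{ESum2}, this proves all the invariance claims. It also shows that convolutions preserve $\Xf_1$ and $\Xf_{-1}$ separately.

Assertion (a) holds because $\Pb$, the only nonconstant generator, is the identity on both spaces. For convolutions, (b) now follows from their shift invariance. For $a\in\LUC$ it holds because $\sup\{|a(x)-a(\pm n)|:|x\mp n|\leq\epsilon n\}$ tends to $0$ with $\epsilon$, uniformly in $n$. For the other generators it is a direct computation.
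\end{proof}

\subsection{Unfolding}\label{SUnf}

It remains to compare the action of $\Ab$ on the whole of $\Xf^m$ with $\Hs(\Ab)$. Since norms do not add up in \eqref{ESum2}, the two components have to be transplanted to $Y$ by the same isometries.

\begin{prop}\label{PUnf}
Let $\Ab\in\Ec$, $f\in\Xf^m$ and $\epsilon>0$. There are linear isometries $\Gamma_n:X\to Y$ such that
\[\err(\Ab,f):=\lim_\Uc\|\Hs(\Ab)\Gamma_nf_n-\Gamma_nA_nf_n\|\leq\epsilon.\]
\end{prop}

We first construct the isometries and prove two lemmas about them. Fix $\eta\in(0,1)$ and a finite set $D\subset\Rb$ with $1\in D$. Put $\eb(\omega)=(e_t(\omega))_{t\in D}$ and $G=\eb(\Omega)\subset\Tb^D$. Since $\eb(\Rb)$ is dense in the compact group $G$, there is a Borel function $\ell:G\to\Rb$ with finitely many values such that
\[|e_t(\ell(\zeta))-\zeta_t|\leq\eta\qquad(t\in D,\ \zeta\in G).\]
We can arrange that $\ell(\zeta^{-1})=-\ell(\zeta)$ almost everywhere. To do so, use this identity as the definition where $\operatorname{Im}\zeta_1<0$, and note that $\operatorname{Im}\zeta_1=0$ only on a null set.

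Given $n$, put $\theta_0=2\pi/(\eta n)$. Call $\theta\in[\theta_0,2\theta_0]$ \emph{admissible} if it is not in the rational span of $D$. For such $\theta$ let $L=2\pi/\theta\in[\eta n/2,\eta n]$. For $(y,\omega)\in\Rb\times\Omega$, let $x_0$ be the unique point of $[ny-L/2,ny+L/2)$ with $e_\theta(x_0)=e_\theta(\omega)$. Set
\[w=x_0-ny,\qquad\zeta=\eb(\omega-x_0),\qquad x=x_0+\ell(\zeta),\]
\[(\Gamma_nv)(y,\omega)=n^{1/p}v(x),\qquad(\Gamma_n^0v)(y,\omega)=n^{1/p}v(x_0).\]

By admissibility, $(e_\theta(\omega),\eb(\omega))$ is uniformly distributed on $\Tb\times G$. For fixed $y$, the point $x_0$ depends only on $e_\theta(\omega)$. So $w$ and $\zeta$ are independent and uniformly distributed on $[-L/2,L/2)$ and $G$. Integration over $y$ gives:
\begin{equation}\label{ELaw}
\text{both $(x_0,w,\zeta)$ and $(x,w,\zeta)$ map $n\,dy\,d\omega$ to $dx\;\frac{dw}{L}\;d\zeta$.}
\end{equation}
In particular, $\Gamma_n$ and $\Gamma_n^0$ are isometries. For large $n$ and every admissible $\theta$,
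\begin{equation}\label{EClose}
|x/n-y|\leq\eta,\qquad|e_t(x)-e_t(\omega)|\leq\eta\quad(t\in D).
\end{equation}

\begin{lem}\label{LShort}
If $c\in\PQC_p$ and the convolution kernel of $W^0(c)$ is supported in $[-R,R]$, then
\[\|\Hs(c)\Gamma_n-\Gamma_nW^0(c)\|\leq2(4R/L)^{1/p}\|c\|_{M^p}.\]
\end{lem}
\begin{proof}
We may assume $4R<L$. Mollifying the kernel enlarges $R$ by an arbitrarily small amount, does not increase $\|c\|_{M^p}$, and approximates both $W^0(c)$ and $\Hs(c)$ strongly. So we may assume $c=\hat h$ with $h\in L^1[-R,R]$. Then
\[(\Hs(c)F)(y,\omega)=\int h(s)F(y,\omega-s)\,ds,\]
as one checks on the functions $u\otimes e_t$.

Replacing $\omega$ by $\omega-s$ replaces $w$ by $w-s$ modulo $L$. Let $B_R$ be the set where $|w|\geq L/2-R$. Outside $B_R$, and for $|s|\leq R$, this replacement changes $x_0$ to $x_0-s$, preserves $\zeta$, and changes $x$ to $x-s$. Hence $\Hs(c)\Gamma_nv=\Gamma_nW^0(c)v$ outside $B_R$. On $B_R$ we use $\chi_{B_R}\Hs(c)=\chi_{B_R}\Hs(c)\chi_{B_{2R}}I$ and the equality $\|\chi_{B_R}\Gamma_n\|=(2R/L)^{1/p}$, which follows from \eqref{ELaw}.
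\end{proof}

The long range part is handled by averaging over $\theta$. Fourier expansion on an interval of length $L$ gives
\[(\Gamma_n^0v)(y,\omega)=n^{1/p}\sum_{k\in\Zb}c_k(ny)e_{k\theta}(\omega),\qquad c_k=L^{-1}\chi_{[-L/2,L/2]}*(e_{-k\theta}v).\]
Let $N_nv$ be the term with $k=0$. Its norm in $Y$ is $\|c_0\|\leq\|v\|$.

\begin{lem}\label{LAvg}
If $g$ is tame, $\lambda\in\Rb$ and $v\in X$, then
\[\frac1{\theta_0}\int_{\theta_0}^{2\theta_0}\|\Hs(g)\,e_\lambda(\Gamma_n^0-N_n)v\|\,d\theta\leq(5\sigma_n(g))^\vartheta\,(2\|g\|_{M^{p_1}})^{1-\vartheta}\,\|v\|.\]
Here $e_\lambda$ acts as a function of $\omega$.
\end{lem}
\begin{proof}
For almost every $\theta$, all the points $\lambda+k\theta$ with $k\neq0$ are Lebesgue points of $g$. For such $\theta$ the integrand is the norm in $L^p(\Rb\times\Tb)$ of
\[(Tv)(\theta,x,z):=\sum_{k\neq0}g(\lambda+k\theta)c_k(x)z^k.\]
Regard $T$ as an operator into functions on $[\theta_0,2\theta_0]\times\Rb\times\Tb$, with normalized measure on the first and last factors. By H\"older's inequality it suffices to bound $\|T\|_p$. The same identification for the exponent $p_1$ gives $\|T\|_{p_1}\leq2\|g\|_{M^{p_1}}$. By \eqref{ERT}, it remains to show that $\|T\|_2\leq5\sigma_n(g)$.

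Put $\psi(s)=\min\{1,s^{-2}\}$. We have
\[2\pi\|c_k\|_2^2=\int|\hat v(\xi)|^2\sinc^2\frac{\pi(\xi-k\theta)}{\theta}\,d\xi\leq\int|\hat v(\xi)|^2\,\psi\Big(\frac{\xi-k\theta}{\theta_0}\Big)d\xi.\]
With $h_\xi(s)=|g(\lambda+s)|^2\psi((\xi-s)/\theta_0)$, this yields
\[\|T\|_2^2\leq\sup_\xi\frac1{\theta_0}\int_{\theta_0}^{2\theta_0}\sum_{k\neq0}h_\xi(k\theta)\,d\theta\leq\sup_\xi\frac2{\theta_0}\int_\Rb h_\xi(s)\,ds.\]
In the last step we substituted $s=k\theta$ and used that the sum of $1/k$ over the integers $k\in[a,2a]$ is at most $2$ for every $a>0$. Now split $\Rb$ into intervals of length $\theta_0$, starting at $\xi$. Since $\sum_{j\in\Zb}\sup_{[j,j+1]}\psi<6$ and $1/\theta_0\leq n$, we get $\|T\|_2^2\leq12\sigma_{1/\theta_0}(g)^2\leq24\sigma_n(g)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PUnf}]
\textbf{1st step: reduction.} For any choice of isometries, $\err(\Ab,f)$ is a seminorm in each argument and is at most $2\|\Ab\|\|f\|$. Also,
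\[\err(\Ab\Bb,f)\leq\|\Ab\|\err(\Bb,f)+\err(\Ab,\Bb f).\]
Since $\Xf^m$ is invariant, it is enough to make $\err(\Bb,f)$ small simultaneously for finitely many pairs of a generator $\Bb$ and a vector $f\in\Xf^m$. By density and \eqref{ESum2}, we may assume that each pair is of one of the following kinds:
\begin{itemize}
\item[(i)] $\Bb$ is a generator other than a convolution, and every $f_n$ is supported in $n\Delta$, with $\Delta\subset\Rb\setminus\{0,\pm1\}$ compact;
\item[(ii)] $\Bb=\{W^0(b)\}$ and $f=\iota(u\otimes e_t)$;
\item[(iii)] $\Bb=\{W^0(b)\}$ with $b$ tame, and $f=r\in\Nf$.
\end{itemize}
Let $D$ contain $1$, the frequencies $\lambda$ of the generators $\{e_\lambda I\}$ in (i), and the frequencies $t$ in (ii). The admissible numbers $\theta=\theta(n)$ will be chosen last. All estimates before that choice hold for every such sequence.

\textbf{2nd step: choice of $\eta$.} Consider (i). The error vanishes for $\{K\}$. It vanishes for $\{J\}$ because $x(-y,-\omega)=-x(y,\omega)$ almost everywhere. For multiplications we use $\Gamma_n(av)=a(x)\Gamma_nv$ and \eqref{EClose}. For $\{e_\lambda I\}$ the error is at most $\eta\|f\|$. For $\Pb$ it is zero once $\eta$ is less than the distance from $\Delta$ to $\{\pm1\}$. For $a\in\LUC$ it tends to zero with $\eta$, since $a(n\cdot)\to a_\Uc$ uniformly on $\Delta$ and $a_\Uc$ is uniformly continuous near $\Delta$.

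Consider (ii). We have $\Gamma_n(e_tZ_nu)=u(x/n)e_t(x)$. By \eqref{EClose}, the number $\lim_\Uc\|\Gamma_n(e_tZ_nu)-u\otimes e_t\|$ tends to zero with $\eta$. This is clear for $u\in C_c(\Rb)$ and follows for all $u\in X$ by density. Apply it to $u$ and to the function $u'$ with $\Hs(b)(u\otimes e_t)=u'\otimes e_t$. Thus the error in (ii) also tends to zero with $\eta$.

We now fix a sufficiently small $\eta$, and with it the function $\ell$.

\textbf{3rd step: choice of $\delta$.} Consider (iii). Take $\delta>0$ and functions $k_n$, $g_n$ as in Lemma \ref{LKey}. Then
\begin{align*}
\Hs(b)\Gamma_nr_n-\Gamma_nW^0(b)r_n={}&\big(\Hs(b^{\delta n})\Gamma_n-\Gamma_nW^0(b^{\delta n})\big)r_n-\Gamma_nW^0(b-b^{\delta n})r_n\\
&+\Hs(b-b^{\delta n})\Hs(\hat k_n)\Gamma_nr_n+\Hs(g_n)\Gamma_nr_n.
\end{align*}
Lemma \ref{LShort} applies to $b^{\delta n}$ and to $\hat k_n$, with $4R/L\leq8\delta/\eta$. By Lemma \ref{LLocal}, both $W^0(b-b^{\delta n})r_n$ and $k_n*r_n$ tend to zero along $\Uc$. Therefore
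\[\err(\Bb,r)\leq6(8\delta/\eta)^{1/p}\|b\|_{M^p}\|r\|+\lim_\Uc\|\Hs(g_n)\Gamma_nr_n\|.\]
Fix $\delta$ so that the first term is small for all the pairs. The accuracy in Lemma \ref{LKey} is still at our disposal. Whatever it is, $\|\Hs(g_n)\|\leq5\|b\|_{M^p}$ for large $n$.

\textbf{4th step: choice of $g_n$ and $\theta$.} Let $\ell$ take the value $\ell_j$ on $G_j\subset G$. Then
\[\Gamma_nv=\sum_j\chi_{G_j}(\zeta)\,\Gamma_n^0V_{-\ell_j}v.\]
By \eqref{ELaw}, $\|\varphi(\zeta)\Gamma_n^0v\|=\|\varphi\|_{L^p(G)}\|v\|$ for every $\varphi\in L^p(G)$. So we may replace the $\chi_{G_j}$ by trigonometric polynomials on $G$, with an error that is arbitrarily small uniformly in $n$ and $\theta$. A character of $G$, evaluated at $\zeta$, has the form $e_\lambda(\omega)e_{-\lambda}(x_0)$. Hence, up to this error, $\Gamma_nr_n$ is a fixed finite linear combination of functions
\[e_\lambda\Gamma_n^0r_n',\qquad r'=\{e_{-\lambda}V_{-\ell_j}\}r.\]
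Here $r'\in\Nf$, since shifts are convolutions with symbols in $\PQC_p$.

By Lemma \ref{LLocal}(a), $\lim_\Uc\|N_nr_n'\|=0$ for every choice of $\theta(n)$. We are left with a fixed finite weighted sum, over all pairs of kind (iii), of terms
\[\|\Hs(g_n)e_\lambda(\Gamma_n^0-N_n)r'_n\|.\]
By Lemmas \ref{LKey} and \ref{LAvg}, we can choose the $g_n$ so that the mean of this sum over $\theta\in[\theta_0,2\theta_0]$ is as small as we wish for all large $n$. Finally, for each $n$ choose an admissible $\theta(n)$ at which the sum does not exceed its mean.
\end{proof}

\subsection{Finite sections of convolution type operators}

\begin{proof}[Proof of Theorem \ref{TMain}]
On $\Xf_\infty$ the sequence $\Ab$ acts as $\mu I$. So all four summands in \eqref{ESum} are invariant. Consequently $\|\Ab_\Uc\|$ is the largest norm, and $\nu(\Ab_\Uc)$ the smallest lower norm, of the four restrictions.

By Proposition \ref{PLocal}, the restriction to $\Xf^c$ extends $\Ws^c(\Ab)$ and is itself a restriction of $\{\Ws^c(\Ab)\}_\Uc$. Hence it has the same norm and lower norm as $\Ws^c(\Ab)$. The same argument applies to $\Xf^e$ and $\Ws^e(\Ab)$. For $f\in\Xf^m$, Proposition \ref{PUnf} gives
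\[\nu(\Hs(\Ab))\|f\|\leq\|\Ab f\|\leq\|\Hs(\Ab)\|\|f\|.\]
Both constants are sharp because $\iota Y\subset\Xf^m$. The summand $\Xf_\infty$ can be ignored, since $\mu$ is an eigenvalue of $\Ws^e(\Ab)$.

Apply this to $\Ab$ and $\Ab^*$ and use \eqref{ENu} to obtain the two formulas. The stability criterion follows because $\limsup\|A_n^{-1}\|$ is the largest of the limits along free ultrafilters.
\end{proof}

For qualitative questions, $\Hs(\Ab)$ can be split into smaller operators. For $\Ec_\Lambda$, let $\Tc$ be the partition of $\Rb$ into the cosets $t+\Lambda$. For $\Ec_\Lambda^J$, let $\Tc$ consist of the sets $(t+\Lambda)\cup(-t+\Lambda)$. For $\tau\in\Tc$, let $E_\tau$ be the projection on $Y$ that keeps $u\otimes e_t$ for $t\in\tau$ and annihilates it otherwise. It is bounded, since for a coset $t+\Lambda$ it is the average of $F(y,\omega+\omega')e_{-t}(\omega')$ over $\omega'$ in the annihilator of $\Lambda$.

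By Proposition \ref{PSnap}, $E_\tau$ commutes with $\Hs(\Ab)$ for every $\Ab$ in the respective algebra. Define
\[\Hs^\tau(\Ab):=\Hs(\Ab)|_{\im E_\tau},\qquad E_\Sc:=\sum_{\tau\in\Sc}E_\tau\quad(\Sc\subset\Tc\text{ finite}).\]

\begin{lem}\label{LTail}
Let $\Ab$ be in $\Ec_\Lambda$ or $\Ec_\Lambda^J$, and let $\epsilon>0$. There is a finite $\Sc\subset\Tc$ such that $\Hs\big((\Ab-\{\Ws^c(\Ab)\})\Pb\big)$ has norm at most $\epsilon$ on $\ker E_\Sc$.
\end{lem}
\begin{proof}
The sequences $\Bb$ with $\inf_\Sc\|\Hs(\Bb)|_{\ker E_\Sc}\|=0$ form a closed two-sided ideal $\Ic$ of the algebra. We claim that $\Pb$ is central modulo $\Ic$. Only the commutator $C=[\Hs(\Pb),\Hs(b)]$ with tame $b$ needs an argument. We have
\[C(u\otimes e_t)=(b_+(t)-b_-(t))\,[P_1,W^0(\chi_+)]u\otimes e_t.\]
Uniform approximation of $b$ by sums $\sum q_j\chi_{I_j}$ shows that $|b_+(t)-b_-(t)|>\epsilon$ for only finitely many $t$. Take a Bochner-Fej\'er kernel $\kappa$ for this finite set and for $\epsilon$, and let $B$ be convolution with $\kappa$ on $\Omega$. Then $\|C(I-B)\|_2=O(\epsilon)$ and $\|C(I-B)\|_{p_1}\leq4\|b\|_{M^{p_1}}$. If $\Sc$ covers the frequencies of $\kappa$, then $B$ vanishes on $\ker E_\Sc$. So \eqref{ERT} proves the claim.

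It follows that $\Ab\mapsto\Ab\Pb+\Ic$ and $\Ab\mapsto\{\Ws^c(\Ab)\}\Pb+\Ic$ are continuous homomorphisms. They agree on the generators, and hence everywhere.
\end{proof}

\begin{thm}\label{TFred}
Let $\Ab$ be of finite section type in $\Ec_\Lambda$ or $\Ec^J_\Lambda$. Put
\[\alpha_\Uc:=\alpha(\Ws^c(\Ab))+\alpha(\Ws^e(\Ab))+\sum_{\tau\in\Tc}\alpha(\Hs^\tau(\Ab)),\]
and define $\beta_\Uc$ in the same way.
\begin{itemize}
\item[(a)] $\lim_\Uc s_k^r(A_n)=0$ if and only if $k\leq\alpha_\Uc$, and $\lim_\Uc s_k^l(A_n)=0$ if and only if $k\leq\beta_\Uc$.
\item[(b)] If $\Ws^c(\Ab)$, $\Ws^e(\Ab)$ and all $\Hs^\tau(\Ab)$ are Fredholm, then $\alpha_\Uc$ and $\beta_\Uc$ are finite. In this case $A_n$ is Fredholm of index $\alpha_\Uc-\beta_\Uc$ for all $n$ in some set belonging to $\Uc$.
\item[(c)] $\Ab$ is stable if and only if $\Ws^c(\Ab)$, $\Ws^e(\Ab)$ and all $\Hs^\tau(\Ab)$ are invertible for every $\Uc$.
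\end{itemize}
\end{thm}
\begin{proof}
We show that $\alpha(\Ab_\Uc)=\alpha_\Uc$. Put $A=\Ws^c(\Ab)$. Proposition \ref{PLocal} and Lemma \ref{LUltra} give
\[\alpha(\Ab|_{\Xf^c})=\alpha(A),\qquad\alpha(\Ab|_{\Xf^e})=\alpha(\Ws^e(\Ab)).\]
If one of these numbers is infinite, we are done. Assume that both are finite. Then $\mu\neq0$, because $\Ws^e(\Ab)$ equals $\mu I$ on an infinite dimensional subspace. Moreover, there are $c>0$ and a finite rank operator $K$ with $c\|u\|\leq\|Au\|+\|Ku\|$ for all $u$. Since $\{K\}$ vanishes on $\Xf^m$,
\[\|\{A\}f\|\geq c\|f\|\quad(f\in\Xf^m),\qquad\text{and so}\qquad\nu(\Hs\{A\})\geq c.\]

The sequence $\Ab$ commutes with $\Pb$ and equals $\mu I$ on the range of $I-\Pb$. Hence it is bounded below on $\Xf_\infty$ and, by Proposition \ref{PLocal}(a), on $\Nf^m$. In the same way, Lemma \ref{LTail} with $\epsilon=c/2$ shows that $\Hs(\Ab)$ is bounded below on $\ker E_\Sc$ for some finite $\Sc$. Thus $\alpha(\Hs^\tau(\Ab))=0$ for $\tau\notin\Sc$, and $\alpha(\Hs(\Ab))=\sum_{\tau\in\Sc}\alpha(\Hs^\tau(\Ab))$. Now \eqref{ESum} and \eqref{ESum2} give $\alpha(\Ab_\Uc)=\alpha_\Uc$.

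Passing to $\Ab^*$ gives $\beta(\Ab_\Uc)=\beta_\Uc$. Under the hypothesis of (b), we have seen that both sums have only finitely many nonzero terms. So (a) and (b) follow from Lemma \ref{LUltra}. By \eqref{ENu}, stability means that $\alpha(\Ab_\Uc)=\beta(\Ab_\Uc)=0$ for every $\Uc$. This is (c).
\end{proof}

\begin{rem}
Let $\Lambda=\{0\}$. Without the flip, $\Hs^{\{t\}}(\Ab)$ is the strong limit along $\Uc$ of $Z_n^{-1}e_{-t}A_ne_tZ_n$. If $\Uc$ contains the index set of a structured subsequence in the sense of \cite{MSS}, this is the snapshot $\Hs^t$ of that subsequence, and $\Ws^e=\diag(\Ws^+,\Ws^-)$. With the flip, one obtains the matrix snapshots of \cite[Section 3.4]{MSS}. For the sequences considered there, every subsequence has a structured subsequence. Hence the case $\Lambda=\{0\}$ of Theorem \ref{TFred} contains the main theorem of \cite{MSS} in both of its versions.
\end{rem}

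\begin{rem}\label{RSharp}
For $p\neq2$, the operator $\Hs$ in the norm formulas cannot be replaced by the family $\Hs^\tau$, even at the cost of a constant factor. Let
\[B_n=\chi_-P_nSQ_nSP_n\chi_+I,\qquad C_n=\sum_{k=1}^m\epsilon_k\,e_kB_ne_{-k}I,\qquad\epsilon_k=\pm1.\]
The operator $B_1$ is nonzero, since its kernel on $(-1,0)\times(0,1)$ is
\[\frac1{\pi^2}\int_{|z|>1}\frac{dz}{(z-x)(z-y)}>0.\]
As $e_kSe_{-k}I=W^0(-\sgn(\cdot-k))$, the sequence $A_n=I+C_n$ belongs to the class of \cite{MSS}. From $C_n^2=0$ we get $A_n^{-1}=I-C_n$.

Proposition \ref{PSnap} gives $\Ws^c\{C_n\}=0$, $\Ws^e\{C_n\}=0$ and $\Hs\{C_n\}=B_1\otimes M$. Here $Me_k=\epsilon_ke_k$ for $k=1,\dots,m$, and $M$ annihilates all other characters. So every snapshot of $\{A_n\}$ in the sense of \cite{MSS}, and its inverse, has norm at most $1+\|B_1\|$. On the other hand,
\[\lim_\Uc\|A_n^{-1}\|\geq\|B_1\|\|M\|-1.\]
The right side is unbounded over all $m$ and all signs, because the trigonometric system is not unconditional in $L^p(\Tb)$.
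\end{rem}

\subsection{Almost periodic coefficients and Wiener-Hopf operators}

Let $A$ belong to the closed algebra generated by the operators $aI$, $a\in\APer$, and $W^0(b)$, $b\in\PQC_p$. For nonzero $u\in\im W^0(\chi_\pm)$, the subspace $u\otimes L^p(\Omega)$ is invariant under $\Hs\{A\}$. Restriction gives homomorphisms $\Sigma_\pm$ into $\Lc(L^p(\Omega))$, determined by
\[\Sigma_\pm(aI)=aI,\qquad\Sigma_\pm(W^0(b))e_t=b_\pm(t)e_t,\]
and we have
\begin{equation}\label{ETensor}
\Hs\{A\}=W^0(\chi_-)\otimes\Sigma_-(A)+W^0(\chi_+)\otimes\Sigma_+(A).
\end{equation}
Let $\mathfrak L_p$ be the lens consisting of $0$, $1$ and all points of $\Cb$ from which $[0,1]$ is seen at an angle of at least $2\pi/\max\{p,p'\}$.

\begin{cor}
For such $A$, the sequence $\Ab=\{P_nAP_n+Q_n\}$ is stable if and only if, for every $\Uc$, the operators $A$, $\Ws^e(\Ab)$ and
\[(1-z)\Sigma_-(A)+z\Sigma_+(A),\qquad z\in\mathfrak L_p,\]
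are invertible.
\end{cor}
\begin{proof}
Both conditions imply that $A=\Ws^c(\Ab)$ is invertible, so assume this. Write $\Sigma_\pm=\Sigma_\pm(A)$. Then $\Sigma_-$ and $\Sigma_-^*=\Sigma_-(A^*)$ are bounded below, and $\Sigma_-$ is invertible.

Let $R$ be the compression of $W^0(\chi_+)$ to $L^p[-1,1]$, and put $T=\Sigma_-^{-1}\Sigma_+-I$. By \eqref{ETensor}, $\Hs(\Ab)$ is invertible if and only if $I+R\otimes T$ is. We have $\spec R=\mathfrak L_p$ \cite{Widom}. By Schechter's theorem \cite{Sch}, $\spec(R\otimes T)=\spec R\cdot\spec T$ on the tensor product completed in any uniform reasonable crossnorm, and the $L^p$-norm is such a norm. So $\Hs(\Ab)$ is invertible if and only if $I+zT$ is invertible for all $z\in\mathfrak L_p$. Now apply Theorem \ref{TMain}.
\end{proof}

Finally, let $W_n(b)$ and $W_\pm(b)$ be the compressions of $W^0(b)$ to $L^p[-n,n]$ and $L^p(\Rb_\pm)$. For continuous symbols, the formula in (b) below is that of \cite{BGS}.

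\begin{cor}\label{CWH}
{\upshape(a)} If $b\in[\PC,\BUC]_p$, then $\lim_{n\to\infty}\|W_n(b)^{-1}\|$ exists in $(0,\infty]$.

{\upshape(b)} Let $p\leq3/2$, $p=2$ or $p\geq3$. If $b\in\PQC_p$ and $\{W_n(b)\}$ is stable, then
\[\lim_{n\to\infty}\|W_n(b)^{-1}\|=M:=\max\{\|W_+(b)^{-1}\|,\|W_-(b)^{-1}\|\}.\]
\end{cor}
\begin{proof}
For an interval $\Delta$, let $T_\Delta$ be the compression of $\Hs(b)$ to $L^p(\Delta\times\Omega)$. Shift invariance gives $\|W^0(b)^{-1}\|\leq M$. So Theorem \ref{TMain}, applied with $\mu>\|b\|_{M^p}$, yields
\[\lim_\Uc\|W_n(b)^{-1}\|=\max\{M,\|T_{(-1,1)}^{-1}\|\}.\]
In case (a) the numbers $b_\pm(t)=b(t\pm0)$ do not depend on $\Uc$. Then neither does the right side, which proves (a).

For (b) we have to show that $\|T_{(-1,1)}^{-1}\|\leq M$. By duality we may assume $\gamma:=p-2\geq0$. The operators $T_{\Rb_\pm}$ and their adjoints are restrictions of the ultrapowers of $W_\pm(b)$ and $W_\pm(b)^*$. Hence $\|T_{\Rb_\pm}^{-1}\|\leq M$.

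By \eqref{ETensor}, $T_\Delta=I\otimes\Sigma'+S_\Delta\otimes\Sigma''$ with fixed operators $\Sigma'$ and $\Sigma''$, where $S_\Delta$ is the compression of $S$. Let $\phi$ be an increasing M\"obius map of $\Rb_+$ onto $\Delta$. Then $u\mapsto\sqrt{\phi'}\,u\circ\phi$ maps $L^p(\Delta)$ isometrically onto $L^p(\Rb_+,(\phi')^{1-p/2}dx)$. It carries $S_\Delta$ to $S_{\Rb_+}$, since $\phi(x)-\phi(y)=(x-y)\sqrt{\phi'(x)\phi'(y)}$. Taking $\phi(x)=x$, $-1/x$ and $(x-1)/(x+1)$, we identify $T_{\Rb_+}$, $T_{\Rb_-}$ and $T_{(-1,1)}$ with one and the same operator, acting on the $L^p$-spaces over $\Rb_+\times\Omega$ with the weights
\[1,\qquad x^\gamma,\qquad(1+x)^\gamma.\]

The third space is the intersection of the first two. By stability the operator has an inverse $B$ on it, and $B$ has norm at most $M$ with respect to each of the first two weights. Adding $p$-th powers gives the same bound for every weight $1+x^\gamma/v$ with $v>0$. This settles $\gamma=0$ and $\gamma=1$.

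Let $\gamma>1$ and $a=1/\gamma$. By the Stein-Weiss theorem \cite{StW}, a common norm bound for two weights $w_0$, $w_1$ also holds for $w_0^{1-s}w_1^s$, $0<s<1$. So the bound $M$ holds for all finite geometric means of the weights $1+x^\gamma/v$. Stieltjes inversion gives
\[\frac{s^{a-1}}{1+s^a}=\int_0^\infty\frac{dm(v)}{s+v},\qquad dm(v)=\frac{\sin\pi a}{\pi}\,\frac{v^{a-1}\,dv}{1+2v^a\cos\pi a+v^{2a}}.\]
Multiplying by $s$ and letting $s\to\infty$ shows that $m$ is a probability measure. Integration over $s\in(0,x^\gamma)$ yields
\[\gamma\log(1+x)=\int_0^\infty\log(1+x^\gamma/v)\,dm(v).\]
The function $x\mapsto\log(1+x^\gamma/v)-\log(1+x^\gamma)$ depends continuously on $v$ in the supremum norm. It is bounded by $|\log v|$, which is $m$-integrable. Hence there are finite geometric means $w_j$ with $w_j(x)/(1+x)^\gamma\to1$ uniformly. Thus $B$ has norm at most $M$ for the weight $(1+x)^\gamma$.
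\end{proof}

\section{Conclusions}

Almost periodic coefficients were treated in \cite{MSS14}, and multipliers with jumps in \cite{RSS,KMS,MSS}. Theorems \ref{TMain} and \ref{TFred} allow both at once, together with quasicontinuous multipliers and the flip. They also cover the finite sections of the full algebra $\mathcal A$ of \cite{MSS}, where stability was characterized for the subalgebra $\mathcal A_1$.

Theorem \ref{TMain} gives the limits of the condition numbers of stable sequences and, applied to $A_n-zI$, the limits of all resolvent norms. No local principle and no $C^*$-algebra argument is used. Their place is taken by the $l^p$-decomposition \eqref{ESum} and by the unfolding isometries, and this is why the constants are exact for every $p$.

For stability it is enough to examine the frequency classes one at a time. For norms with $p\neq2$ it is not, by Remark \ref{RSharp}. We have not decided whether $\Hs$ can be dropped from the norm formula for stable truncations of a single Wiener-Hopf operator in the range $3/2<p<3$, $p\neq2$, which Corollary \ref{CWH}(b) leaves out.

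\end{document}
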